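\documentclass[11pt]{amsart}
\usepackage[text={450pt,680pt},centering]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\en}{\mathfrak e}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medskip\noindent\textit{Step~#1.} #2\par\noindent}

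\begin{document}

\title[Loss of strong ellipticity and long-range order]{Loss of strong ellipticity through stochastic homogenization: The role of long-range order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stable mixture of two strongly elliptic materials may homogenize to an elasticity tensor that is no longer strictly strongly elliptic. We prove that this never happens for a stationary microstructure with uniformly smooth interfaces and a finite range of dependence, whatever the shape and connectedness of the phases. The result covers every pair of planar phases, and every pair of isotropic phases in any dimension, whose mixtures are all stable. It follows from a Korn inequality with a random weight, which also yields the convergence of minimizers. Mixing is not enough: we construct a mixing dispersion of identical separated balls that loses ellipticity in every direction. In particular, the question left open by Gloria and Ruf for random inclusions has a negative answer.
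\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be the field of elasticity tensors of a composite in $\R^d$, $d\ge2$, made of two phases $\LL^1$ and $\LL^2$. Suppose that each phase is strictly strongly elliptic, that is, positive on rank-one matrices. The energy density may then take negative values. The composite is called \emph{stable} if
\[
\Lambda:=\inf_{u\in C_c^\infty(\R^d,\R^d)}\frac{\int\nabla u\cdot\LL\nabla u}{\int|\nabla u|^2}\ge0 .
\]
When $\Lambda>0$, the homogenized tensor $\LL_*$ is strictly strongly elliptic. Geymonat, M\"uller and Triantafyllidis \cite{GMT} showed that, when $\Lambda=0$, it may degenerate on a rank-one matrix. This \emph{loss of strong ellipticity} is the linear trace of buckling. Guti\'errez \cite{Gut} found planar isotropic phases, with Lam\'e coefficients
\begin{equation}\label{e.gut}
0<\mu_1=-(\lambda_2+\mu_2)<\mu_2,\qquad \lambda_1+\mu_1>0,
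\end{equation}
for which a laminate loses ellipticity. Briane and Francfort \cite{BF15} justified this example variationally. For three-dimensional laminates see \cite{BP}.

\medskip

Which microstructures are responsible for the loss? Francfort and Gloria \cite{FG} ruled out periodic inclusions of the strong phase $\LL^1$ in the weak phase $\LL^2$. Gloria and Ruf \cite{GR} then studied three classes of stationary ergodic microstructures for the phases \eqref{e.gut}: the weak phase is connected (A), the strong phase is connected (B), or neither is (C). They excluded the loss in class A, under uniform geometric conditions, and treated random laminates. For classes B and C in general, their result needs a periodic medium and a straight or circular piece of interface. They left open whether the coercivity on which it rests, $\Lambda_6>0$, holds for random media.

\medskip

We show that the decisive feature of a random medium is the range of its correlations. The main result is that \emph{a uniformly smooth stationary microstructure with finite range of dependence never loses ellipticity}. No assumption is made on shape or connectedness. The phases may be anisotropic if $d=2$, and the dimension is arbitrary if they are isotropic. In the opposite direction, a mixing dispersion of identical disks, which belongs to class B, can lose ellipticity in all directions at once. Table~\ref{tab} summarizes the situation.

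\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
& finite range of dependence & stationary ergodic\\
\hline
Class A & no loss & no loss, under the conditions of \cite{GR}\\
\hline
Class B & no loss & \textbf{loss} possible (Theorem~\ref{t.mixing})\\
\hline
Class C & no loss & \textbf{loss} possible \cite{Gut,GR}\\
\hline
\end{tabular}
\medskip
\caption{The random phase diagram for the phases \eqref{e.gut} and uniformly smooth interfaces. The first column is Theorem~\ref{t.main}.}\label{tab}
\end{table}

The proof cannot go through the coercivity constants of \cite{GMT,GR}: in an aperiodic medium they all equal $\Lambda$, and $\Lambda$ vanishes in the simplest examples. As in \cite{Gut,BF15,GR}, we add a null Lagrangian to make the energy density nonnegative. Fields of zero energy then solve an overdetermined problem, of the kind that defines the E-inclusions of Liu, James and Leo \cite{LJL}. We use this overdetermination quantitatively, in two ways.

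First, a Carleman estimate propagates smallness across all interfaces over a distance $R$, at a cost $\exp(CR^{4/3}\log R)$. Second, two distant pieces of interface that face the same component of the strong phase each determine an approximate solution up to a factor. If the pieces are independent, the two solutions are incompatible with high probability. Such an obstruction occurs within distance $R$ of a given point, except with probability $\exp(-cR^d)$, and $d>\frac43$. The idea of playing the exponent $\frac43$ against a probability estimate comes from the work of Bourgain and Kenig \cite{BK} on Anderson localization.

\medskip

Section~\ref{sec:GMT} contains general facts on stable media, and Section~\ref{sec:main} states the main results. The proofs occupy Sections~\ref{sec:pGMT}--\ref{sec:phom}.

\section{Stable media and aperiodic GMT theory}\label{sec:GMT}

Elasticity tensors are symmetric linear maps of $\R^{d\times d}$ that vanish on skew matrices. We write $\Sym$ for the symmetric matrices, $\Sym_0$ for the trace-free ones, and $Q=(-\frac12,\frac12)^d$. Unless stated otherwise, stationarity refers to all translations of $\R^d$. The homogenized tensor and its ellipticity constant are
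\begin{equation}\label{e.hom}
M\cdot\LL_*M:=\inf_v\E\big[(M+\nabla v)\cdot\LL(M+\nabla v)\big],\qquad
\Lambda_*:=\min_{|a|=|b|=1}a\otimes b\cdot\LL_*\,a\otimes b ,
\end{equation}
where $v$ runs over stationary fields with $\E[|v|^2+|\nabla v|^2]<\infty$. We shall use the following long-wave inequality from \cite{GMT,GR}.

\begin{lemma}\label{l.long}
Let $\mathbb M$ be a bounded stationary field of symmetric linear maps of $\R^{d\times d}$. Suppose that, almost surely, $\int\nabla u\cdot\mathbb M\nabla u\ge0$ for all $u\in C_c^\infty$. Then $\E[(M+\nabla v)\cdot\mathbb M(M+\nabla v)]\ge0$ for all $M=a\otimes b$ and all $v$ as above.\qed
\end{lemma}

Following \cite{GR}, let $\Lambda_6$ be the infimum of $\E\int_Q\nabla v\cdot\LL\nabla v\,/\,\E\int_Q|\nabla v|^2$ over $\Z^d$-stationary fields $v$. Let $\Lambda_4$ be the same infimum with $a\otimes b+\nabla v$ in place of $\nabla v$. If $\Lambda\ge0$, then $\Lambda_6\ge\Lambda_4\ge\Lambda$ by \cite[Proposition~2.5]{GR}. The criterion of \cite{GMT,GR} for loss of ellipticity is $\Lambda_6>0=\Lambda_4$. It can only be met by media that have an exact period.

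\begin{proposition}\label{p.collapse}
Let $\LL$ be bounded, $\Z^d$-stationary and ergodic, with $\Lambda\ge0$. If almost surely $\LL$ has no period in $\Z^d\setminus\{0\}$, then $\Lambda_6=\Lambda_4=\Lambda$.\qed
\end{proposition}

We now describe the phases.

\begin{assumption}\label{a.phases}
The tensors $\LL^1,\LL^2$ are strictly strongly elliptic, and $\Lambda\ge0$ for every measurable arrangement of them. Either $d=2$, or both are isotropic.\qed
\end{assumption}

Let $\TT$ be the null Lagrangian $A\cdot\TT A=(\tr A)^2-\tr(A^2)$, which equals $2\det A$ if $d=2$.

\begin{lemma}\label{l.normal}
Under Assumption~\ref{a.phases} there is $t>0$ such that $\QQ^i:=\LL^i+t\TT\ge0$ for $i=1,2$, and one of the following holds.
\begin{itemize}
\item[(i)] Both $\QQ^i$ are positive definite.
\item[(ii)] Up to exchanging the phases and a linear change of variables $u\mapsto G^Tu(G\,\cdot)$,
\begin{equation}\label{e.normal}
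A\cdot\QQ^1A\ge c\dist^2(A,\Sym_0),\qquad A\cdot\QQ^2A\ge c\dist^2(A,\R A_0),
\end{equation}
where $c>0$ and $A_0\in\Sym$ is positive definite with $\tr A_0=1$.\qed
\end{itemize}
\end{lemma}

Conversely, the existence of a $t$ with $\QQ^1,\QQ^2\ge0$ makes every mixture stable. We call the pair \emph{critical} when (i) fails for every $t$. The proof shows that isotropic phases are critical exactly when, up to an exchange,
\begin{equation}\label{e.crit}
d\lambda_2+2\mu_2+2(d-1)\mu_1=0 .
\end{equation}
In that case $t=2\mu_1$, $\ker\QQ^1=\Sym_0$ and $\ker\QQ^2=\R\Id$. This includes \eqref{e.gut}.

Set $\QQ=\LL+t\TT$. Since $\TT$ is a null Lagrangian, $\QQ_*=\LL_*+t\TT$. The functional defining $\QQ_*$ is convex. By averaging, \eqref{e.hom} is therefore unchanged if $v$ is only $\Z^d$-stationary, as in \cite{GR}, or if $v$ depends on additional randomness.

\section{Short-range dependence and strong ellipticity}\label{sec:main}

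Let $S$ be the open set occupied by $\LL^1$, let $W=\R^d\setminus\overline S$ be occupied by $\LL^2$, and let $\Gamma=\partial S$.

\begin{assumption}\label{a.micro}
There are constants $r_0,\ell>0$ such that:
\begin{itemize}
\item[(M1)] $S$ is stationary and $0<\P[0\in S]<1$;
\item[(M2)] almost surely, for all $y\in\Gamma$, the set $S\cap B_{r_0}(y)$ is, after a rigid motion, the part of the ball below the graph of a function with $C^4$ norm at most $1/r_0$;
\item[(M3)] the restrictions of $S$ to sets at distance larger than $\ell$ are independent.\qed
\end{itemize}
\end{assumption}

\begin{theorem}\label{t.main}
Under Assumptions~\ref{a.phases} and~\ref{a.micro} there is a stationary field $\K\ge1$, with $\E[\K^p]<\infty$ for all $p<\infty$, such that almost surely
\begin{equation}\label{e.korn}
\int_{\R^d}\K^{-1}|\nabla u|^2\le\int_{\R^d}\nabla u\cdot\LL\nabla u\qquad\text{for all }u\in C_c^\infty(\R^d,\R^d).
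\end{equation}
Moreover $\LL_*$ is strictly strongly elliptic: $\Lambda_*\ge1/\E[\K]>0$.\qed
\end{theorem}

When $\Lambda=0$, $\Gamma$-convergence for the weak topology of $H^1$ says nothing about minimizers, as stressed in \cite{BF19}. Inequality \eqref{e.korn} supplies the missing compactness.

\begin{corollary}\label{c.hom}
Under the same assumptions, let $O$ be a bounded Lipschitz domain and $f\in L^2(O,\R^d)$. For $u\in H^1_0(O,\R^d)$ set
\[
J_\e(u)=\int_O\nabla u\cdot\LL(\tfrac\cdot\e)\nabla u-2f\cdot u,\qquad J_*(u)=\int_O\nabla u\cdot\LL_*\nabla u-2f\cdot u .
\]
Almost surely, $\inf J_\e\to\min J_*$. Every sequence with $J_\e(u_\e)-\inf J_\e\to0$ converges to the minimizer of $J_*$, strongly in $L^2(O)$ and weakly in $W^{1,p}_0(O)$ for all $1<p<2$.\qed
\end{corollary}

\begin{remark}\label{r.matern}
The weight $\K$ is unbounded in general. Take phases satisfying \eqref{e.crit}. Let $W$ be the union of the unit balls centered at those points of a Poisson process that have no other point within distance $4$ (a Mat\'ern process). Assumption~\ref{a.micro} holds. The field
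\begin{equation}\label{e.radial}
u_0(x)=x\ \text{ for }|x|\le1,\qquad u_0(x)=x/|x|^d\ \text{ for }|x|>1
\end{equation}
has zero $\QQ$-energy for a single ball. Arbitrarily isolated balls occur, so cutting off $u_0$ gives $\Lambda=0$. By Proposition~\ref{p.collapse}, $\Lambda_6=\Lambda_4=0$, and yet $\Lambda_*>0$. This answers in the negative the question raised in \cite[Proposition~3.5]{GR}.\qed
\end{remark}

The same particles can be rearranged so that ellipticity is lost.

\begin{theorem}\label{t.mixing}
Let $\LL^1,\LL^2$ be isotropic, strictly strongly elliptic, and satisfy \eqref{e.crit}. There is a stationary mixing point process of positive intensity, with points at mutual distance at least $4$, that has the following property. If $W$ is the union of the unit balls centered at its points, then $\LL_*$ is isotropic with
\[
\mu_*=\mu_1,\qquad\lambda_*+2\mu_*=0 .
\]
In particular $n\otimes n\cdot\LL_*\,n\otimes n=0$ for every $n\in\R^d$.\qed
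\end{theorem}

For the phases \eqref{e.gut} this medium satisfies (B1)--(B3) of \cite{GR}. Hence periodicity cannot be replaced by ergodicity in \cite[Corollary~3.6]{GR}.

\begin{remark}
In (M1), invariance under $\Z^d$ would not suffice, since the periodic laminate of \cite{Gut} satisfies (M2) and (M3). Two questions are not settled here: whether (M2) can be relaxed to Lipschitz interfaces, and which mixing rates can replace (M3).\qed
\end{remark}

\section{Proofs: Stable media}\label{sec:pGMT}

\subsection{Proof of Lemma~\ref{l.long}}
The field $U=e^{i\gamma b\cdot x}(v+\frac a{i\gamma})$ has gradient $e^{i\gamma b\cdot x}(a\otimes b+\nabla v+i\gamma v\otimes b)$. Test the hypothesis with the real and imaginary parts of $\eta(\cdot/R)U$, where $\eta$ is a cut-off. Take expectations, divide by $R^d$, and let $R\to\infty$ and then $\gamma\to0$.\qed

\subsection{Proof of Proposition~\ref{p.collapse}}
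We use a Rokhlin tower. Let $T_z$ denote the shifts and fix $\delta>0$. By separability there is a deterministic $u\in C_c^\infty(B_R)$ such that the event
$F=\{\int\nabla u\cdot\LL\nabla u<(\Lambda+\delta)\int|\nabla u|^2\}$
has positive probability. Almost every realization has a neighborhood, in a fixed countable base of the $L^1_{\rm loc}$ topology, that is disjoint from its shifts by $z\in\Z^d$, $0<|z|\le2R$. So some $F'\subset F$ of positive probability is disjoint from these shifts. The field
$v=\sum_{z}1_{F'}(T_z\omega)\,u(\cdot-z)$
is $\Z^d$-stationary, and its terms have disjoint supports. Hence
\[
\E\int_Q\nabla v\cdot\LL\nabla v=\E\Big[1_{F'}\int\nabla u\cdot\LL\nabla u\Big]<(\Lambda+\delta)\,\E\int_Q|\nabla v|^2 ,
\]
and $\Lambda_6\le\Lambda$.\qed

\subsection{Proof of Lemma~\ref{l.normal}}
Let $I_i=\{t:\LL^i+t\TT\ge0\}$. This is a compact interval, and testing with skew matrices gives $I_i\subset[0,\infty)$. We check below that $\LL^i+t\TT$ is positive definite for some $t$, hence for all $t$ in the interior of $I_i$. If the interiors of $I_1$ and $I_2$ meet, (i) holds. Otherwise we may assume $\max I_1\le\min I_2$.

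\step1{The planar case.}
Positive definiteness for some $t$ is Finsler's lemma \cite{Fin}. Suppose that $\max I_1<t<\min I_2$. Then there are $A,B$ with
\[
A\cdot\QQ^1A<0,\quad\det A<0,\qquad B\cdot\QQ^2B<0,\quad\det B>0 .
\]
After multiplying $A$ by a positive number, $A-B$ has rank one. Choose $\theta\in(0,1)$ such that $M=\theta A+(1-\theta)B$ is singular. The laminate with gradient $A$ in phase 1 and $B$ in phase 2 has mean gradient $M$ and negative mean energy. This contradicts Lemma~\ref{l.long}, applied to a random translate of the laminate.

Thus $t:=\max I_1=\min I_2>0$. Comparing with an interior point of $I_i$, we see that $\det<0$ on $\ker\QQ^1\setminus\{0\}$ and $\det>0$ on $\ker\QQ^2\setminus\{0\}$. Both kernels lie in $\Sym$, because the skew part of $A$ contributes $t|\mathrm{skew}A|^2$ to $A\cdot\QQ^iA$. So $\ker\QQ^2$ is spanned by a definite matrix. The subspace $\ker\QQ^1$ contains no nonzero semidefinite matrix, and is therefore orthogonal to a positive definite matrix $GG^T$. The map $A\mapsto G^TAG$ gives \eqref{e.normal}.

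\step2{The isotropic case.}
Write $A=\frac sd\Id+A'+A''$ with $A'\in\Sym_0$ and $A''$ skew, and set $k_i=\lambda_i+\frac2d\mu_i$. Then
\[
A\cdot\QQ^iA=\big(k_i+\tfrac{d-1}dt\big)s^2+(2\mu_i-t)|A'|^2+t|A''|^2 .
\]
So $I_i=[\max\{0,-\frac d{d-1}k_i\},2\mu_i]$, which has nonempty interior by strict strong ellipticity. Take $t=2\mu_1$. If $t<\min I_2$, the field \eqref{e.radial} has negative energy for one ball of phase 2 in phase 1. Hence $t=\min I_2$, which is \eqref{e.crit}, and \eqref{e.normal} holds with $A_0=\Id/d$.\qed

\section{Proofs: The weighted Korn inequality}\label{sec:korn}

\subsection{Reduction to a scalar problem}
In case (i) of Lemma~\ref{l.normal}, \eqref{e.korn} holds with a constant $\K$. So we assume \eqref{e.normal}; Assumption~\ref{a.micro} is preserved by the change of variables. For scalar $\psi\in H^2_{\rm loc}$ define
\[
\en=1_S|\Delta\psi|^2+1_W|\nabla^2\psi-(\Delta\psi)A_0|^2,\qquad
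\En(U)=\Big(\int_U\en\Big)^{\frac12},\qquad N(U)=\|\nabla^2\psi\|_{L^2(U)} .
\]
Note that $\En\le CN$. It suffices to find $\K$ as in Theorem~\ref{t.main} with
\begin{equation}\label{e.scalar}
\int\K^{-1}|\nabla^2\psi|^2\le\int\en\qquad\text{whenever }\nabla^2\psi\in L^2(\R^d).
\end{equation}
Indeed, write $u=\nabla\psi+u'$ with $\dv u'=0$. Then $\int|\nabla u'|^2=2\int|\mathrm{skew}\nabla u|^2$. By \eqref{e.normal},
\[
\int|\nabla u'|^2+\int\en\le C\int\nabla u\cdot\QQ\nabla u=C\int\nabla u\cdot\LL\nabla u .
\]
This gives \eqref{e.korn} with $C\K$ in place of $\K$. Lemma~\ref{l.long} for $\mathbb M=\LL-\K^{-1}\Id$ then yields, for $M=a\otimes b$,
\[
|M|^2\le\E[\K]\,\E\big[\K^{-1}|M+\nabla v|^2\big]\le\E[\K]\,\E\big[(M+\nabla v)\cdot\LL(M+\nabla v)\big],
\]
which is the bound on $\Lambda_*$.

After a dilation we may assume that the interface is nearly flat at unit scale. Precisely, for each $y\in\Gamma$, the set $\Gamma\cap B_{100}(y)$ is a graph over the tangent plane at $y$, with derivatives of orders $2,3,4$ bounded by $\delta_0$. Here $\delta_0=\delta_0(d,A_0)$ is small. Let $n$ be the unit normal pointing into $W$. Set $\rho=\dist(\cdot,S)$ and $\hat\rho=\min\{\rho,1\}$. On $\{0<\rho<10\}$ the function $\rho$ is $C^4$, and its derivatives of orders $2,3,4$ are $O(\delta_0)$.

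\subsection{Propagation of smallness}
This subsection is deterministic, and its constants depend only on $d$ and $A_0$.

\begin{proposition}\label{p.prop}
For $R\ge2$, $\tau\ge C_0R^{4/3}$ and concentric balls with any center,
\begin{equation}\label{e.prop}
N(B_R)\le R^{C\tau}\big(N(B_1)+\En(B_{30R})\big)+2^{-\tau}N(B_{30R}).
\end{equation}
\end{proposition}

Optimizing in $\tau$, we get $\theta=\theta(R)\in(0,1)$ such that
\begin{equation}\label{e.holder}
N(B_R)\le C(R)\big(N(B_1)+\En(B_{30R})\big)^\theta N(B_{30R})^{1-\theta}.
\end{equation}

\begin{proof}
The idea is to modify $\psi$ in $W$ so that it becomes almost harmonic across $\Gamma$.

\step1{The amplitude in the weak phase.}
Fix a radial bump function $\chi\in C_c^\infty(B_1)$, positive on $B_{1/2}$. For $x\in\overline W$ set
\[
\alpha(x)=\frac{\int_W\chi(x-y)\Delta\psi(y)\,dy}{\int_W\chi(x-y)\,dy}.
\]
We claim that
\begin{equation}\label{e.alpha}
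\|\nabla^2\psi-\alpha A_0\|_{L^2(W\cap B_1(x))}+\sup_{W\cap B_1(x)}\big(|\nabla\alpha|+|\nabla^2\alpha|\big)\le C\En(B_6(x)).
\end{equation}
Let $U=B_2(x)$ if $\dist(x,\Gamma)\ge2$. Otherwise let $U=W\cap B_4(y)$, with $y\in\Gamma$ closest to $x$. Then $W\cap B_2(x)\subset U\subset W\cap B_6(x)$, and $U$ is star-shaped with respect to a unit ball. We have
\[
(\Id-A_0)\nabla\Delta\psi=\dv\big(\nabla^2\psi-(\Delta\psi)A_0\big),
\]
and $\Id-A_0$ is invertible. Ne\v cas' inequality $\|f-\bar f\|_{L^2(U)}\le C\|\nabla f\|_{H^{-1}(U)}$, where $\bar f$ is the mean of $f$, holds with a uniform constant on such domains (by duality from \cite[Lemma~III.3.1]{Gal}). So $\Delta\psi$ is within $C\En(U)$ of a constant in $L^2(U)$, and \eqref{e.alpha} follows.

Set $m=1_S|\Delta\psi|+1_W(|\nabla^2\psi-\alpha A_0|+|\nabla\alpha|+|\nabla^2\alpha|)$. By covering, $\|m\|_{L^2(B_r)}\le C\En(B_{r+6})$.

\step2{The modified function.}
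Let $\vartheta$ be a cut-off equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Define
\[
\zeta=\vartheta(\rho)\big(-\tfrac12\rho^2+\tfrac16\rho^3\Delta\rho\big)\ \text{ in }W,\qquad\zeta=0\ \text{ in }S .
\]
Then $\zeta\in W^{2,\infty}(\R^d)$. In $W$ we have $|1+\Delta\zeta|\le C\hat\rho^2$, and $\nabla^2\zeta=-\nabla\rho\otimes\nabla\rho+O(\rho)$ near $\Gamma$. For unit vectors $\xi\perp\nabla\rho$ we have $\xi\cdot\nabla^2\zeta\,\xi=O(\delta_0)$. Hence $|A_0+\nabla^2\zeta|\ge c$ throughout $W$. The function $\tilde\psi=\psi+\alpha\zeta$ belongs to $H^2_{\rm loc}$, equals $\psi$ in $S$, and satisfies
\begin{equation}\label{e.tilde}
|\Delta\tilde\psi|\le C(|\alpha|\hat\rho^2+m),\qquad
|\nabla^2\tilde\psi-\alpha(A_0+\nabla^2\zeta)|\le Cm\ \text{ in }W .
\end{equation}
Consequently
\begin{equation}\label{e.compare}
1_W|\alpha|+|\nabla^2\psi|\le C(|\nabla^2\tilde\psi|+m),\qquad|\nabla^2\tilde\psi|\le C(|\nabla^2\psi|+m).
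\end{equation}

\step3{A weighted estimate.}
Center the balls at $0$. Let $w$ be the radial weight of Appendix~\ref{app} with $\varrho=30R$, and set $g=(w/w(R))^{1-\tau}$. Then
\[
g\ge1\ \text{ on }B_R,\qquad g\le R^{C\tau}\ \text{ outside }B_{1/2},\qquad g\le5^{1-\tau}\ \text{ outside }B_{15R}.
\]
Let $\eta$ be a cut-off that equals $1$ on $B_{15R}\setminus B_1$, vanishes on $B_{1/2}$ and outside $B_{23R}$, and has bounded $C^2$ norm. Let $H_0\in\Sym_0$, and suppose that $H_0=0$ or $B_1\subset S$.

Put $F=\tilde\psi-\frac12x\cdot H_0x-l$, where $l$ is affine and such that $F$ and $\nabla F$ have mean zero on $B_1$. Apply \eqref{e.carleman} to $\eta F$. By Poincar\'e's inequality,
\[
\|F\|_{H^1(B_1)}\le C\|\nabla^2F\|_{L^2(B_1)},\qquad\|F\|_{H^1(B_{23R})}\le R^C\|\nabla^2F\|_{L^2(B_{23R})},
\]
which controls the terms containing derivatives of $\eta$. With \eqref{e.tilde} and \eqref{e.compare} we obtain, for $\tau\ge\max\{\tau_0,R\}$,
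\begin{equation}\label{e.weighted}
\int wg^2\eta^2|\nabla^2\tilde\psi-H_0|^2\le C\tau\int_Wg^2\eta^2\alpha^2\hat\rho^4+\mathcal R,
\end{equation}
where
\[
\mathcal R=R^{C\tau}\Big(\|\nabla^2\psi-H_0\|_{L^2(B_1)}^2+\En(B_{30R})^2\Big)+C\,20^{-\tau}\big(N(B_{30R})^2+|H_0|^2\big).
\]

\step4{Absorption.}
Take $H_0=0$. For $k\in\{0,2\}$ and $\tau$ large, $-\dv(x|x|^kg^2)\ge c\tau|x|^kg^2$ in $B_\varrho\setminus\{0\}$. Integration by parts gives the Hardy inequality
\[
\int|x|^kg^2b^2\le C\tau^{-2}\int|x|^{k+2}g^2|\nabla b|^2
\]
for $b\in H^1$ compactly supported in $B_\varrho\setminus\{0\}$. Use it for $b=\eta\alpha\hat\rho^2$ with $k=0$, and then for $b=\eta\alpha\hat\rho$ with $k=2$. Since $|x|^4\le CR^4w$, this yields
\[
\tau\int_Wg^2\eta^2\alpha^2\hat\rho^4\le CR^4\tau^{-3}\int_Wwg^2\eta^2\alpha^2+C\tau R^4\int_Wg^2|\nabla(\eta\alpha)|^2 .
\]
The last integral is at most $C\mathcal R$. By \eqref{e.compare}, and since $\tau\ge C_0R^{4/3}$, the first term on the right is absorbed into the left side of \eqref{e.weighted}, up to another $C\mathcal R$. On $B_R\setminus B_1$ we have $wg^2\eta^2\ge c/R$. Hence $N(B_R)^2\le C\tau R^5\mathcal R$, which implies \eqref{e.prop}.
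\end{proof}

Set $R_1=400$ and $\ell'=2(\ell+2R_1+20)$. We distinguish two cases according to the size of the components of $S$.

\subsection{First case: almost surely all components of $S$ have diameter at most $\ell'$}
We prove \eqref{e.scalar} with a constant $\K$. Every component of $\Gamma$ is a compact connected hypersurface, and so encloses a bounded region. Let $I_j$ be the maximal such regions. They cover $S$, have diameter at most $\ell'$, and are at mutual distance at least $100$.

The collar $C_j=\{0<\dist(\cdot,I_j)<1\}$ is connected and lies in $W$. It is a union of a bounded number of overlapping uniformly Lipschitz sets, so its Poincar\'e constant is bounded. By \eqref{e.alpha} there is a quadratic polynomial $p_j$ with
\[
\nabla^2p_j\in\R A_0,\qquad\|\psi-p_j\|_{H^2(C_j)}\le C\En(C_j+B_6).
\]
Let $\hat\psi$ equal $p_j$ on $I_j$ and $\psi$ on $W':=\R^d\setminus\bigcup_j(\overline{I_j}\cup C_j)$, and interpolate by a cut-off on the collars. Then $\nabla^2\hat\psi\in L^2$ and $\int\dist^2(\nabla^2\hat\psi,\R A_0)\le C\int\en$. No nonzero $\xi\otimes\xi$ belongs to $\R A_0$. Plancherel's theorem therefore gives
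\[
N(W')^2\le\int|\nabla^2\hat\psi|^2\le C\int\en .
\]
Every unit cube lies in a ball of radius $R=\ell'+4+\sqrt d$ whose concentric unit ball is in $W'$. Square \eqref{e.prop} for these balls and sum over the cubes of a lattice. For $\tau$ large the last term is absorbed, and $\int|\nabla^2\psi|^2\le C\int\en$.

\subsection{Second case: existence of rigid points}
Suppose now that, with positive probability, $S$ has a component of diameter larger than $\ell'$. Given $L,\kappa,\e>0$, call a point $x$ \emph{$\e$-rigid} if
\begin{equation}\label{e.rigid}
N(B_1(x))\le\e^{-1}\En(B_L(x))+\e^\kappa N(B_L(x))\qquad\text{for all }\psi\in H^2(B_L(x)).
\end{equation}
This event depends only on $S\cap B_L(x)$.

\begin{proposition}\label{p.rigid}
In the second case there are $L,\kappa,p_0>0$ such that $\P[0\text{ is $\e$-rigid}]\ge p_0$ for all small $\e$.
\end{proposition}

\begin{proof}
The argument has five steps.

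\step1{A geometric event.}
Almost surely $\Gamma$ contains no hyperplane. To see this, let $\Pi(B)$, for a unit ball $B$, be the hyperplane with $\Pi(B)\cap B=\Gamma\cap B\neq\emptyset$, if there is one. A given hyperplane occurs with probability zero, because $\P[x\in\Gamma]=0$ for every $x$. If $\dist(B,B')>\ell$, then $\Pi(B)$ and $\Pi(B')$ are independent. So they almost surely do not define the same hyperplane. It remains to let $B,B'$ range over balls with rational centers.

Let $\Sigma$ be a component of $S$ of diameter larger than $\ell'$. Since $W$ is almost surely unbounded, $\partial\Sigma$ also has diameter larger than $\ell'$. It contains a point near which $n$ is not constant, and another point at distance more than $\ell'/2$ from that one. The open set $\{x\in\Sigma:\dist(x,\Gamma)>3\}$ is connected, as one sees by pushing paths along the normals.

By countability and stationarity, there are $\sigma>0$ and deterministic points $0=z_0,\dots,z_J=z$, with $|z_{k+1}-z_k|\le1$ and $|z|>\ell+2R_1$, such that the following event $\mathcal G$ has positive probability:
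\begin{itemize}
\item $B_3(z_k)\subset S$ for all $k$, and $\Gamma\cap B_5(0)\ne\emptyset$;
\item there are $y_1,y_2\in\Gamma$, with normals $n_1,n_2$, such that $|y_j-4n_j-z|<\frac12$ for $j=1,2$ and $|n_1\otimes n_1-n_2\otimes n_2|>\sigma$.
\end{itemize}
Set $L_0=\max_k|z_k|+10$ and $L=40L_0$. If $0$ is not $\e$-rigid, there is a \emph{quasi-mode}, that is, a function $\psi\in H^2(B_L)$ with
\[
N(B_1)=1,\qquad\En(B_L)\le\e,\qquad N(B_L)\le\e^{-\kappa}.
\]
Let $\mathcal A_\e$ be the set of configurations in $\mathcal G$ that have a quasi-mode. We shall prove that $\P[\mathcal A_\e]\to0$.

Call a quantity \emph{moderate} if it is bounded by $C\e^{-C\kappa}$, and \emph{negligible} if it is bounded by $C\e^{c-C\kappa}$. Here $c,C>0$ do not depend on $\e$, $\kappa$ or the configuration. Only finitely many such bounds occur. We take $\kappa$ so small that each negligible bound is a positive power of $\e$, and then take $\e$ small.

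\step2{The interface determines the quasi-mode.}
Let $\psi$ be a quasi-mode for $S\in\mathcal G$, and let $|x|\le L_0$. By \eqref{e.holder} centered at $x$, we have $1\le C(N(B_1(x))+\e)^\theta\e^{-\kappa}$. Thus
\begin{equation}\label{e.lower}
N(B_1(x))^{-1}\text{ is moderate.}
\end{equation}
If moreover $B_1(x)\subset W$, then $\alpha(x)$ and $\alpha(x)^{-1}$ are moderate, by \eqref{e.alpha}.

Let $x_0\in\{0,z\}$, and let $\psi'$ be another function with $\En\le\e$ and $N\le\e^{-\kappa}$ on $B_{R_1-1}(x_0)$, for the same set $S$. We claim that, for some moderate number $c'$,
\begin{equation}\label{e.unique}
\|\nabla^2\psi'-c'\nabla^2\psi\|_{L^2(B_{5/2}(x_0))}\text{ is negligible.}
\end{equation}
Choose $x$ with $|x-x_0|\le7$ and $B_1(x)\subset W$. Let $c'=\alpha'(x)/\alpha(x)$, where $\alpha'$ is the amplitude of $\psi'$. By \eqref{e.alpha}, the Hessian of $\psi'-c'\psi$ is negligible in $L^2(B_1(x))$. Now apply \eqref{e.holder} to $\psi'-c'\psi$, with center $x$ and $R=10$.

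\step3{Translating the distant interface.}
There is $\gamma>0$ such that the following holds with $\delta=\e^{\gamma/2}$. Suppose that $S,S_1,\dots,S_d\in\mathcal A_\e$ satisfy
\begin{equation}\label{e.family}
S_i=S\ \text{ on }B_{R_1}(0),\qquad S_i-\delta_ie_i=S\ \text{ on }B_{R_1-1}(z),\qquad\delta\le|\delta_i|\le\sqrt\delta ,
\end{equation}
and let $\psi,\psi_1,\dots,\psi_d$ be quasi-modes for these sets. Then, for some moderate $H_0\in\Sym_0$,
\begin{equation}\label{e.quadratic}
\|\nabla^2\psi-H_0\|_{L^2(B_2(z))}\text{ is negligible.}
\end{equation}

By \eqref{e.unique} at $0$, the field $\nabla^2\psi_i-c_i\nabla^2\psi$ is negligible on $B_{5/2}(0)$. Here $|c_i|$ is close to $1$, by the normalization of quasi-modes. The Laplacian of $\psi_i-c_i\psi$ is $O(\e)$ in each $L^2(B_3(z_k))$. Subtract a Newtonian potential and apply the three-sphere inequality for harmonic functions, with radii $1,\frac52,3$, successively at $z_0,\dots,z_J$. This shows that $\nabla^2\psi_i-c_i\nabla^2\psi$ is negligible on $B_{5/2}(z)$.

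On the other hand, \eqref{e.unique} at $z$ applies to $\psi'=\psi_i(\cdot+\delta_ie_i)$. Let $H$ be a harmonic $\Sym_0$-valued field with $\|H-\nabla^2\psi\|_{L^2(B_3(z))}\le C\e$. Combining the two estimates, we find numbers $c_i''$ with
\[
\|H(\cdot+\delta_ie_i)-c_i''H\|_{L^2(B_2(z))}\le\e^\gamma .
\]
This defines $\gamma$. It is independent of $\kappa$, and also of $\delta$, since we have only used $|\delta_i|\le\frac12$ so far.

Set $\beta_i=(c_i''-1)/\delta_i$. Taylor's formula and interior estimates give
\[
\|\partial_iH-\beta_iH\|_{L^2(B_2(z))}\le\e^\gamma/\delta+C\sqrt\delta\,\e^{-\kappa},
\]
which is negligible. By \eqref{e.lower}, $\beta_i$ is moderate. The fields $\partial_iH-\beta_iH$ are harmonic, and
\[
\sum_i(\partial_i+\beta_i)(\partial_iH-\beta_iH)=-|\beta|^2H .
\]
So $|\beta|^2H$ is negligible on $B_1(z)$. By \eqref{e.lower}, $\beta$ is negligible. Hence $\nabla H$ is negligible on $B_2(z)$, and \eqref{e.quadratic} follows.

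\step4{The relations \eqref{e.family} are impossible.}
Fix $j\in\{1,2\}$ and set $x_j=y_j-4n_j$. The ball $B_4(x_j)\subset S$ touches $\Gamma$ at $y_j$, and $B_1(x_j)\subset B_2(z)$. Use \eqref{e.weighted} with center $x_j$, $R=4$ and $\tau=\gamma'\log\frac1\e$. By \eqref{e.quadratic}, $\mathcal R$ is negligible if $\gamma'>0$ is small enough, independently of $\kappa$.

Put $s=|x-x_j|-4$. On $W\cap B_\varrho(x_j)$ we have $\rho\le s$ and $g\le Ce^{-c\tau s}$. So the region $s\ge1$ makes a negligible contribution to the right side of \eqref{e.weighted}. For $r\le1$, the set $W\cap\{s\le r\}$ has volume comparable to $r^{(d+1)/2}$ and lies within $C\sqrt r$ of $y_j$. On this set $\alpha=\alpha_1+O(\e)$ with $\alpha_1:=\alpha(y_1)$, by \eqref{e.alpha}. Also $\alpha_1^{-1}$ is moderate, by Step~2. The right side of \eqref{e.weighted} is thus at most
\[
C\alpha_1^2\,\tau^{-3-(d+1)/2}+\text{negligible}.
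\]
On $W\cap\{s\le1/\tau\}$ we have $wg^2\eta^2\ge c$ and, by \eqref{e.tilde},
\[
\nabla^2\tilde\psi=\alpha_1\big(A_0-n_j\otimes n_j+O(\tau^{-1/2})\big)+O(m+\e).
\]
Restricting the left side of \eqref{e.weighted} to this set, we obtain
\[
|A_0-n_j\otimes n_j-H_0/\alpha_1|\le C\tau^{-1/2}+\text{negligible}.
\]
This holds for $j=1$ and $j=2$, and contradicts the definition of $\sigma$ when $\e$ is small.

\step5{Use of independence.}
Let $\mathcal B$ be the set of pairs $(S\cap B_{R_1}(0),S\cap B_{R_1}(z))$ with $S\in\mathcal A_\e$. As the image of a Borel set, it is universally measurable. Let $S',S''$ be independent copies of $S$, and define
\[
T=\big\{h\in[0,1]^d:\big(S'\cap B_{R_1}(0),(S''+h)\cap B_{R_1}(z)\big)\in\mathcal B\big\}.
\]
By (M3) and (M1), $\P[\mathcal A_\e]\le\P[h\in T]$ for every $h\in[0,1]^d$. Hence $\P[\mathcal A_\e]\le\E|T|$.

By Step~4, each $h\in T$ has an index $i$ such that $h+se_i\notin T$ whenever $\delta\le|s|\le\sqrt\delta$. On a line parallel to $e_i$, the points with this property that lie in one interval of length $\sqrt\delta$ are within $\delta$ of each other. So $|T|\le2d\sqrt\delta$, and $\P[\mathcal A_\e]\to0$. The proposition follows with $p_0=\P[\mathcal G]/2$.
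\end{proof}

\subsection{Second case: construction of the weight}
For integers $R\ge R_0$, with $R_0\ge L$ large, set
\[
\tau_R=C_0R^{4/3},\qquad\e_R=\exp(-C_1R^{4/3}\log R).
\]
Here $C_1$ is so large that $R^{C\tau_R}\e_R^\kappa\le2^{-\tau_R}$, with $C$ as in \eqref{e.prop}. For $x\in\R^d$, let $D_x$ be the least $R\ge R_0$ such that $(x+\Z^d)\cap B_{R/2}(x)$ contains an $\e_R$-rigid point. The field $D$ is stationary. By Proposition~\ref{p.rigid} and (M3),
\begin{equation}\label{e.tail}
\P[D_x>R]\le\exp(-cR^d)\qquad\text{for }R\ge R_0 .
\end{equation}

Let $\nabla^2\psi\in L^2(\R^d)$ and $\nu_x=N(x+Q)^2$. Apply \eqref{e.prop} with $R=D_x$, centered at a rigid point as above, and insert \eqref{e.rigid}. With $K_x=\exp(CD_x^{4/3}\log D_x)$ we find
\[
\nu_x\le K_x\,\En(B_{31D_x}(x))^2+8\cdot4^{-D_x}\sum_{y\in x+\Z^d,\ |y-x|\le32D_x}\nu_y .
\]
Fix $x_0$, multiply by $e^{-|x-x_0|/100}$, and take the supremum over $x\in x_0+\Z^d$. This supremum is finite. For $R_0$ large, $8\cdot4^{-D}(65D)^de^{0.32D}\le\frac12$ for all $D\ge R_0$, so the sum is absorbed. Hence
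\[
\nu_{x_0}\le2\sup_xK_xe^{-|x-x_0|/100}\En(B_{31D_x}(x))^2\le\K_0(x_0)\int e^{-|\xi-x_0|/200}\en(\xi)\,d\xi ,
\]
where
\[
\K_0(x_0)=2\sup_{x\in x_0+\Z^d}K_xe^{D_x}e^{-|x-x_0|/200}.
\]
Since $d>\frac43$, \eqref{e.tail} shows that $\K_0$ has finite moments of all orders. Divide by $\K_0(x_0)$ and integrate in $x_0$. This gives \eqref{e.scalar} with $\K(y)^{-1}=c\int_{y+Q}\K_0^{-1}$. By Jensen's inequality $\K$ also has all moments. Theorem~\ref{t.main} is proved.\qed

\section{Proofs: Homogenization and the mixing example}\label{sec:phom}

\subsection{Proof of Corollary~\ref{c.hom}}
Let $I_\e$ be the quadratic part of $J_\e$, and extend functions by zero outside $O$. By \eqref{e.korn} and H\"older's inequality,
\[
\|\nabla u\|_{L^p}^2\le\Big(\int_O\K(\tfrac\cdot\e)^{\frac p{2-p}}\Big)^{\frac{2-p}p}I_\e(u)\qquad\text{for }p<2 .
\]
The prefactor stays bounded as $\e\to0$, by the ergodic theorem. So $\inf J_\e$ is bounded, and almost minimizers are bounded in $W^{1,p}_0(O)$ and precompact in $L^2(O)$. It remains to identify the limit, which we do by a standard duality argument (compare \cite{BF19}).

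Let $Z_M$ be the projection of $\QQ^{1/2}M$ onto the orthogonal complement of the fields $\QQ^{1/2}\nabla v$ in $L^2(\P)$, and let $\sigma_M=\QQ^{1/2}Z_M$. Then $\sigma_M$ is linear in $M$ and divergence-free, $\E\sigma_M=\QQ_*M$, and $\E|Z_M|^2=M\cdot\QQ_*M$. Suppose that $u_\e\to u$ in $L^2$ with bounded energy. For $\Phi\in C_c^\infty(\R^d,\R^{d\times d})$,
\[
I_\e(u_\e)=\int|\QQ^{1/2}(\tfrac x\e)\nabla u_\e|^2\ge\int2\sigma_{\Phi(x)}(\tfrac x\e)\cdot\nabla u_\e-|Z_{\Phi(x)}(\tfrac x\e)|^2 .
\]
After an integration by parts in the first term, the ergodic theorem shows that the right side tends to $\int2\QQ_*\Phi\cdot\nabla u-\Phi\cdot\QQ_*\Phi$. Optimizing over $\Phi$ gives
\[
\liminf I_\e(u_\e)\ge\int\nabla u\cdot\QQ_*\nabla u .
\]
Since $\Lambda_*>0$, Plancherel's theorem yields $u\in H^1(\R^d)$. Hence $u\in H^1_0(O)$, and the right side equals $\int\nabla u\cdot\LL_*\nabla u$.

For the upper bound, let $u\in C_c^\infty(O)$. Choose stationary fields $v_{ij}$ such that $\QQ^{1/2}(e_i\otimes e_j+\nabla v_{ij})$ is close to $Z_{e_i\otimes e_j}$ in $L^2(\P)$. Testing with $u+\e\sum_{i,j}\partial_ju_i\,v_{ij}(\cdot/\e)$ gives $\limsup\inf J_\e\le J_*(u)$. The corollary follows by density and uniqueness of the minimizer of $J_*$.\qed

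\subsection{Proof of Theorem~\ref{t.mixing}}
For a point set $X$, let $\QQ_X$ be the field $\QQ$ associated with $W=X+B_1$. We construct $X$ so that $\QQ_*$ vanishes on $\Sym$. Then $M\cdot\LL_*M=2\mu_1(|M|^2-(\tr M)^2)$ for $M\in\Sym$, which is the claim. All random objects below are translation-equivariant functions of Poisson processes.

\step1{Dilute dispersions are almost degenerate.}
For every $\delta>0$ there are a process $X$, with points at mutual distance at least $4$, and an admissible stationary field $v$, such that
\begin{equation}\label{e.dilute}
\E\big[(M+\tr M\,\nabla v)\cdot\QQ_X(M+\tr M\,\nabla v)\big]\le\delta|M|^2\qquad\text{for all }M\in\Sym .
\end{equation}
Let $Y$ be the Mat\'ern process of Remark~\ref{r.matern} and $\nu$ its intensity. We first use balls of radius $r<1$ centered on $Y$. Let $v_r$ be the radial field with
\[
\dv v_r=\nu^{-1}\big(|B_r|^{-1}1_{B_r}-|B_1|^{-1}1_{B_1}\big).
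\]
It is supported in $\overline{B_1}$, and $\nabla v_r\in\R\Id$ on $B_r$. For $s>0$ set
\[
F=(\nu|B_1|)^{-1}1_{Y+B_1}-1,\qquad v'=\nabla(\Delta-s)^{-1}F,\qquad v=v'+\sum_{y\in Y}v_r(\cdot-y).
\]
The matrix $M+\tr M\,\nabla v$ is symmetric. Outside the balls its trace is $(\dv v'-F)\tr M$. Inside them its distance to $\R\Id$ is at most $C|M|(1+|\nabla v'|)$. The mean energy is therefore at most
\[
C|M|^2\Big(\E|s(\Delta-s)^{-1}F|^2+\E\big[1_{Y+B_r}(1+|\nabla v'|^2)\big]\Big).
\]
The first term vanishes as $s\to0$, since $\E F=0$ and $Y$ is ergodic. For fixed $s$, the second vanishes as $r\to0$. Dilating by $1/r$ gives \eqref{e.dilute}.

\step2{Strains supported on thin walls.}
Let $M$ be positive definite and $\epsilon>0$. Let $p(x)$ be the point of a Poisson process closest to $x$ for the scalar product defined by $M$. Then $Mp(x)$ is the gradient of $x\mapsto\max_p(Mp\cdot x-\frac12Mp\cdot p)$, and it is constant on each Voronoi cell.

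Let $V$ be the mollification at scale $s$ of the stationary field $M(p(x)-x)$. It is smooth, and all its derivatives have finite second moments. The field $A=M+\nabla V$ is symmetric. It vanishes outside the closed $s$-neighborhood $U$ of the faces of the cells. For $s$ small, $\P[\dist(0,U)\le s]\le\epsilon$.

Dilations leave $\E|A|^2$ unchanged. After a large dilation, $\P[\dist(0,U)\le6]\le\epsilon$ and $\E|\nabla A|^2$ is as small as we wish.

Take $(X,v)$ from Step~1, independent of $V$, and set $\bar v=V+(\tr A)v$. Then
\[
M+\nabla\bar v=A+\tr A\,\nabla v+v\otimes\nabla\tr A
\]
vanishes outside $U$. By independence and \eqref{e.dilute}, its mean $\QQ_X$-energy is at most
\[
2\delta\,\E|A|^2+C\,\E|v|^2\,\E|\nabla A|^2 .
\]
This is arbitrarily small if we choose first $\delta$ and then the dilation.

\step3{Superposition of scales.}
Fix a basis of $\Sym$ made of positive definite matrices, and let $(M_k)_{k\ge1}$ take each of these values infinitely often. Using Step~2, choose inductively independent triples $(X_k,U_k,\bar v_k)$ such that $A_k=M_k+\nabla\bar v_k$ vanishes outside $U_k$ and
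\[
\E[A_k\cdot\QQ_{X_k}A_k]\le\frac1k,\qquad
\P[\dist(0,U_k)\le6]\le\frac{4^{-k}}{1+\sum_{j<k}\E|A_j|^2}.
\]
Let $X_0$ be an independent Mat\'ern process and $U_0=\R^d$. Define
\[
X=\bigcup_{k\ge0}\big\{x\in X_k:\ \dist(x,U_k)\le1,\ \ \dist(x,U_j)>5\text{ for all }j>k\big\}.
\]
The points of $X$ are at mutual distance at least $4$. The level $k=0$ contributes a positive intensity. As a factor of a countable family of independent Poisson processes, $X$ is mixing.

At a point of $U_k$ whose distance to every $U_j$, $j>k$, exceeds $6$, we have $\QQ_X=\QQ_{X_k}$. Since $A_k$ vanishes outside $U_k$ and is independent of these $U_j$,
\[
M_k\cdot\QQ_*M_k\le\E[A_k\cdot\QQ_XA_k]\le\frac1k+C\,\E|A_k|^2\sum_{j>k}\P[\dist(0,U_j)\le6]\le\frac1k+C4^{-k}.
\]
The nonnegative quadratic form $\QQ_*$ thus vanishes on a basis of $\Sym$, and hence on $\Sym$.\qed

\appendix
\section{A Carleman estimate with second derivatives}\label{app}

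For $\varrho>0$ let
\[
w(x)=\varphi(|x|/\varrho),\qquad\varphi(s)=s\exp\Big(-\int_0^s\frac{1-e^{-t}}t\,dt\Big).
\]
On $(0,1]$ we have $s/e\le\varphi(s)\le s$ and $s\varphi'(s)/\varphi(s)=e^{-s}$. We use the estimate of Escauriaza--Vessella \cite{EV} and Bourgain--Kenig \cite{BK}, in the form given in \cite[Theorem~2.1]{NRT}. It states that there are $C,\tau_0$, depending only on $d$, such that for all $\tau\ge\tau_0$ and all $f\in H^2$ with compact support in $B_\varrho\setminus\{0\}$,
\[
\tau^3\int w^{-1-2\tau}f^2\le C\varrho^4\int w^{2-2\tau}|\Delta f|^2 .
\]
Suppose in addition that $f$ is supported in $B_{4\varrho/5}$, and let $g$ be a constant multiple of $w^{1-\tau}$. On the ball of center $x$ and radius $2|x|/\tau$, the functions $w$ and $g$ vary by bounded factors. Sum the interior $H^2$ estimate over a covering by such balls with bounded overlap. This gives
\[
\int wg^2|\nabla^2f|^2\le C\int wg^2\big(|\Delta f|^2+\tau^4|x|^{-4}f^2\big).
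\]
Since $w\le1$ and $|x|\ge\varrho w$, the two inequalities combine to give
\begin{equation}\label{e.carleman}
\int wg^2|\nabla^2f|^2\le C\tau\int g^2|\Delta f|^2 .
\end{equation}

\end{document}
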